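\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}

\def\Z{{\mathbb{Z}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\C{{\mathcal{C}}}
\def\cone{{\mathbf{c}}}
\def\Shi{{\mathit{Shi}}}
\def\Cat{{\mathit{Cat}}}
\def\res{{\mathbf{res}}}
\def\bfz{{\mathbf{z}}}
\def\bfh{{\mathbf{h}}}
\def\eps{{\varepsilon}}
\DeclareMathOperator{\Der}{Der}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent\textbf{proof}.\ }

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Free restrictions of Catalan arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orlik and Terao showed that every restriction of a Weyl arrangement is
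free, and Yoshinaga showed that the cones of the extended Catalan
arrangements are free. Outside type $A$, however, little is known about
the restrictions of these cones. We attach to every flat of a Weyl
arrangement a free restriction of the $k$-th Catalan cone, whose
exponents are those of the flat increased by $kh$. It follows that the
Catalan cones of all types are flag-accurate, which M\"ucksch, R\"ohrle
and Tran had proved for the types $A$, $B$ and $C$. We also determine all
root systems and all $k$ for which the Catalan cone is hereditarily free.
\end{abstract}

\section{Introduction}

Throughout, $\Phi\subset V^{*}$ is an irreducible crystallographic root
system of rank $\ell=\dim V$, with Weyl group $W$ and Coxeter number $h$.
Choose positive roots $\Phi^{+}$ and let $\Delta$ be the simple system.
Write $H_{\alpha,j}:=\{x\in V\mid\alpha(x)=j\}$. A set
$I\subseteq\Phi^{+}$ is an {\bf ideal} if, together with $\alpha$, it
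contains every $\beta\in\Phi^{+}$ with
$\alpha-\beta\in\Z_{\geq0}\Delta$. Put
$\A_{I}:=\{H_{\alpha,0}\mid\alpha\in I\}$ and $\A:=\A_{\Phi^{+}}$.

\begin{definition}
For $k\in\Z_{>0}$ and an ideal $I$, the {\bf ideal-Shi arrangement} is
\[
\Shi^{k}_{I}:=\{H_{\alpha,j}\mid\alpha\in\Phi^{+},\ j\in\Z,\ -k<j\leq k\}
\cup\{H_{\alpha,-k}\mid\alpha\in I\}.
\]
For $I=\Phi^{+}$ it is the {\bf extended Catalan arrangement} $\Cat^{k}$,
whose cone we denote by $\C^{k}=\C^{k}(\Phi):=\cone\Cat^{k}$.
\end{definition}

Let $e_{1}\leq\dots\leq e_{\ell}$ be the exponents of $W$. Settling a
conjecture of Edelman and Reiner, Yoshinaga \cite{Y04} proved that
$\C^{k}$ is free with exponents $(1,kh+e_{1},\dots,kh+e_{\ell})$. Abe and
Terao treated $\cone\Shi^{k}_{I}$ for $I\subseteq\Delta$ in \cite{AT1} and
for all ideals in \cite{AT2}. Uniform formulas for bases of the Shi and
Catalan cones can be found in \cite{Su}.

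A restriction of a free arrangement need not be free. A central
arrangement is {\bf hereditarily free} if its restrictions to all flats
are free. A free arrangement $\C$ with exponents $d_{1}\leq\dots\leq d_{m}$
is {\bf flag-accurate} if it has flats $Y_{1}\subset\dots\subset Y_{m}$
such that each restriction $\C^{Y_{i}}$ is free with exponents
$(d_{1},\dots,d_{i})$. The Weyl arrangement $\A$ is hereditarily free
\cite{OT93,Do} and flag-accurate \cite{MRT}.

For $\C^{k}$ both questions have, to our knowledge, remained open.
M\"ucksch and R\"ohrle \cite{MR} found flats $Y_{i}$ with the right
exponents, without the condition that they be nested. M\"ucksch, R\"ohrle
and Tran \cite{MRT} proved flag-accuracy for the types $A$, $B$, $C$ and
left the general case open. Nakashima and Tsujie \cite{NT} proved
hereditary freeness for type $A$. We answer both questions for all types.
The following flats play the central role.

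\begin{definition}
\label{srflat}
Let $X$ belong to the intersection lattice $L(\A_{I})$. Let $\Phi_{X}$ be
the set of roots vanishing on $X$, and $\Delta_{X}$ the simple system of
$\Phi_{X}\cap\Phi^{+}$. The {\bf simple-root translate} of $X$ is
\[
X[k]:=\{x\in V\mid\beta(x)=-k\text{ for all }\beta\in\Delta_{X}\}.
\]
\end{definition}

Since $I\cap\Phi_{X}$ is an ideal of full rank in $\Phi_{X}\cap\Phi^{+}$,
it contains $\Delta_{X}$. Thus $X[k]$ is a flat of $\Shi^{k}_{I}$.

\begin{theorem}
\label{shift}
Let $X\in L(\A_{I})$, $d=\dim X$ and $\B:=(\Shi^{k}_{I})^{X[k]}$.

\noindent
(1) The characteristic polynomials satisfy
$\chi(\B,t)=\chi(\A_{I}^{X},t-kh)$.

\noindent
(2) The cone $\cone\B$ is free if and only if $\A_{I}^{X}$ is free. If
$\A_{I}^{X}$ has exponents $(b_{1},\dots,b_{d})$, then $\cone\B$ has
exponents $(1,kh+b_{1},\dots,kh+b_{d})$.
\end{theorem}

The results of \cite{Y04,AT1,AT2} concern the case $X=V$. Taking
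$I=\Phi^{+}$, we get a free restriction of $\C^{k}$ for every $X\in L(\A)$.

\begin{theorem}
\label{flag}
The arrangement $\C^{k}(\Phi)$ is flag-accurate for every $\Phi$ and every
$k>0$.
\end{theorem}

The other flats behave quite differently.

\begin{theorem}
\label{hered}
Let $k>0$. Then $\C^{k}(\Phi)$ is hereditarily free if and only if one of
the following holds:

(1) $\Phi$ has type $A_{\ell}$, $C_{\ell}$ $(\ell\geq2)$ or $G_{2}$;

(2) $\Phi$ has type $B_{\ell}$ $(\ell\geq3)$ and $k\leq2$;

(3) $\Phi$ has type $D_{\ell}$ $(\ell\geq4)$ or $F_{4}$, and $k=1$.

\noindent
In particular, no Catalan cone of type $E_{6}$, $E_{7}$ or $E_{8}$ is
hereditarily free.
\end{theorem}

The idea behind Theorem \ref{shift} is taken from \cite{AT1}. There, the
hyperplanes $H_{\alpha,-k}$ with $\alpha$ simple are studied by
differentiating the invariant derivation $\nabla_{D}^{-k}\theta_{E}$ and
lifting the result through the Ziegler restriction. We do this inside a
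flat. The numerical condition needed for the lifting is obtained by
counting lattice points in alcoves, as in \cite{So,Ath2,ATY}.

Section 2 collects the freeness criteria that we use and proves two
counting results (Propositions \ref{count} and \ref{levelzero}). From them
we deduce Theorems \ref{shift} and \ref{flag} in Section 3. Section 4 is
devoted to Theorem \ref{hered}.

\section{Freeness criteria and point counts}

For basic notions we refer to \cite{OT}. Let $\A'$ be a central arrangement
in a vector space with coordinate ring $S$, and let $\alpha_{H}$ be a linear
form defining $H\in\A'$. For a multiplicity $\mathbf m:\A'\to\Z_{\geq0}$ put
\[
D(\A',\mathbf m):=\{\theta\in\Der(S)\mid
\theta(\alpha_{H})\in\alpha_{H}^{\mathbf m(H)}S\text{ for all }H\in\A'\}.
\]
The degree of a derivation is the degree of its coefficients.

Let $\B$ be an arrangement in an affine space of dimension $d$, and let
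$z=0$ be the hyperplane at infinity of $\cone\B$. The {\bf Ziegler
restriction} $(\B'',\bfz)$ consists of the directions of the hyperplanes of
$\B$, each counted as often as it occurs. Let $D_{0}(\cone\B)$ be the
module of logarithmic derivations killing $z$. Setting $z=0$ gives a map
$\res:D_{0}(\cone\B)\to D(\B'',\bfz)$.

\begin{theorem}[\cite{Z}, \cite{AY2}]
\label{criterion}
The cone $\cone\B$ is free with exponents $(1,m_{1},\dots,m_{d})$ if and
only if $D(\B'',\bfz)$ is free with exponents $(m_{1},\dots,m_{d})$ and the
coefficient of $t^{d-2}$ in $\chi(\B,t)$ equals $\sum_{i<j}m_{i}m_{j}$. In
that case $\res$ is surjective.
\end{theorem}

Since $\chi(\cone\B,t)=(t-1)\chi(\B,t)$, Abe's division theorem takes the
following form.

\begin{theorem}[\cite{Abe}]
\label{division}
Let $H\in\B$. If $\cone(\B^{H})$ is free and $\chi(\B^{H},t)$ divides
$\chi(\B,t)$, then $\cone\B$ is free.
\end{theorem}

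Let $\nabla$ be the standard flat connection, so that
$(\nabla_{\theta}\xi)(\alpha)=\theta(\xi(\alpha))$ for linear $\alpha$. Let
$D$ be a primitive derivation and $\theta_{E}$ the Euler derivation. We need
only the following properties of
\[
\zeta:=\nabla_{D}^{-k}\theta_{E}.
\]

\begin{theorem}[\cite{T02,Y02,Y04}; see Sections 3 and 4 of \cite{AT1}]
\label{zeta}
(1) The derivation $\zeta\in D(\A,2k+1)$ is $W$-invariant and homogeneous of
degree $kh+1$. The derivations $\nabla_{\partial_{v}}\zeta$ $(v\in V)$
generate $D(\A,2k)$.

\noindent
(2) There is $\eta^{k}\in D_{0}(\C^{k})$, the {\bf $k$-Euler derivation},
with $\res(\eta^{k})=\zeta$.
\end{theorem}

We turn to characteristic polynomials. Write
$\Delta=\{\alpha_{1},\dots,\alpha_{\ell}\}$, let $-\alpha_{0}$ be the
highest root, and put $\tilde\Delta:=\Delta\cup\{\alpha_{0}\}$. The {\bf
marks} $n_{i}=n(\alpha_{i})$ are defined by $n_{0}=1$ and
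$\sum_{i}n_{i}\alpha_{i}=0$. Let $n$ be their least common multiple. We
recall from \cite{Bou} that $\sum_{i}n_{i}=h$ and that every prime divisor
of $n$ divides $h$. Let $P$ and $Q$ be the coweight and coroot lattices,
and $f:=[P:Q]$.

For $q\in\Z_{>0}$, a {\bf $q$-root} is an affine function $a=\alpha+qm$ with
$\alpha\in\Phi$ and $m\in\Z$. Its gradient is $\dot a:=\alpha$. The zero
sets of the $q$-roots cut $V$ into {\bf $q$-alcoves}. The following facts are
standard \cite{Bou}. Up to translation by $qQ$, the $q$-alcoves correspond
bijectively to the elements $w\in W$. An alcove corresponding to $w$ is
defined by $a_{0},\dots,a_{\ell}>0$, where the $a_{i}$ are $q$-roots with
\[
\dot a_{i}=w\alpha_{i},\qquad \textstyle\sum_{i}n_{i}a_{i}=q.
\]
We call the $a_{i}$ its {\bf walls}. Every $q$-root positive on the alcove
is uniquely a sum of walls. The map $x\mapsto(a_{i}(x))_{i}$ identifies $P$
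with $\{y\in\Z^{\ell+1}\mid\sum_{i}n_{i}y_{i}=q\}$.

Define $\eps:\Phi\to\{0,1\}$ by letting $\eps(\alpha)=0$ exactly when
$-\alpha\in\Phi^{+}\setminus I$. Then
\[
\Shi^{k}_{I}=\{H_{\alpha,j}\mid\alpha\in\Phi,\ j\in\Z,\
0\leq j<k+\eps(\alpha)\}.
\]
Because $I$ is an ideal,
\begin{equation}
\label{closed}
\text{a root which is a sum of roots with $\eps=0$ has $\eps=0$.}
\end{equation}

For a flat $Y$ of $\Shi^{k}_{I}$, the roots that take a constant integer
value on $Y$ form a closed subsystem $\Psi$ of $\Phi$. Choose a simple
system $\Pi$ of $\Psi$ such that $c_{\beta}:=\beta|_{Y}\geq0$ for all
$\beta\in\Pi$. The roots $\alpha\in\Psi$ with $-k\leq\alpha|_{Y}\leq k$ span
$\Psi$, since $Y$ is a flat. Hence $c_{\beta}\leq k$ for all $\beta$. Put
\[
\delta_{\beta}:=k-c_{\beta}\in\{0,\dots,k\}.
\]
The flat $Y$ is defined by the equations $\beta=c_{\beta}$ $(\beta\in\Pi)$.
We consider two cases.

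\smallskip
(a) $I=\Phi^{+}$, so that $\eps\equiv1$, and $Y$ is any flat.

(b) $I$ is any ideal and $Y=X[k]$. Here $\Pi=-\Delta_{X}$ and
$\delta\equiv0$.
\smallskip

\noindent
In both cases $\eps=1$ on $\Pi$. For $t\in\Z$, let $f\,N(t)$ be the number
of pairs $(w,y)\in W\times\Z^{\ell+1}$ such that
$\Pi\subset w\tilde\Delta$, $\sum_{i}n_{i}y_{i}=t$, and
\begin{equation}
\label{N}
y_{i}=-\delta_{w\alpha_{i}}\ \text{ if }w\alpha_{i}\in\Pi,\qquad
y_{i}\geq\eps(w\alpha_{i})\ \text{ otherwise.}
\end{equation}
For large $t$, the function $N$ is a quasi-polynomial with period $n$.

\begin{prop}
\label{count}
In both cases, $\chi((\Shi^{k}_{I})^{Y},p)=N(p-kh)$ for all large primes
$p$.
\end{prop}

\pf
Let $x\in P$ satisfy $\beta(x)\equiv c_{\beta}\pmod p$ for all
$\beta\in\Pi$. For $\alpha\in\Psi$ let $\hat\alpha$ be the $p$-root with
gradient $\alpha$ and $\hat\alpha(x)=\alpha|_{Y}$. These $p$-roots form a
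copy $\hat\Psi$ of $\Psi$, with simple system $\hat\Pi$. Call a $p$-root $a$
{\em small} if $0\leq a(x)<k+\eps(\dot a)$, and call $x$ {\em generic} if all
small $p$-roots lie in $\hat\Psi$. This means that, modulo $p$, the point $x$
lies only on those hyperplanes of $\Shi^{k}_{I}$ which contain $Y$. By the
finite field method \cite{Ath1}, $\chi((\Shi^{k}_{I})^{Y},p)$ is the number
of generic points modulo $pP$.

We claim that $x$ is generic if and only if there is a $p$-alcove $A$ such
that
\begin{equation}
\label{walls}
\begin{array}{l}
\text{the elements of $\hat\Pi$ are walls of $A$, and}\\
\text{every other wall $a$ satisfies $a(x)\geq k+\eps(\dot a)$,}
\end{array}
\end{equation}
and that $A$ is then unique.

Let $x$ be generic. The $p$-roots vanishing at $x$ are small, so they lie in
$\hat\Psi$. Therefore exactly one alcove $A$ has $x$ in its closure and
$\hat\Pi$ positive on it. No other alcove can satisfy \eqref{walls}. Write
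$\hat\beta\in\hat\Pi$ as a sum of walls of $A$. We show that all summands
are small. In case (a) their values at $x$ lie between $0$ and
$c_{\beta}\leq k$. In case (b), some summand $a$ has $\eps(\dot a)=1$ by
\eqref{closed}. It is small, hence a positive root of $\hat\Psi$, and so
$a(x)\geq k$. The remaining summands then vanish at $x$ and are small too.
Thus all summands are positive roots of $\hat\Psi$. As $\hat\beta$ is simple,
it is a wall. The other walls are not in $\hat\Psi$, by linear independence,
so they are not small. This proves \eqref{walls}.

Conversely assume \eqref{walls}, and let $a$ be small. Replacing $a$ by $-a$
if necessary when $a(x)=0$, we may write $a$ as a sum of walls. Suppose a wall
$a'\notin\hat\Pi$ occurs. Then
\[
k+\eps(\dot a')\leq a'(x)\leq a(x)<k+\eps(\dot a).
\]
So we are in case (b), and $a\neq a'$. In that case every wall has value at
least $k$ at $x$. Hence $a(x)\geq2k\geq k+1$, a contradiction. Thus
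$a\in\hat\Psi$, and the claim is proved.

By the claim, the generic points modulo $pQ$ correspond bijectively to the
pairs $(w,y)$ in \eqref{N} with $t=p-kh$, through $y_{i}=a_{i}(x)-k$. Each
class modulo $pP$ consists of $f$ classes modulo $pQ$.
\qed

\begin{prop}
\label{levelzero}
In case (b), $N(q)=\chi(\A_{I}^{X},q)$ for all large primes $q$.
\end{prop}

\pf
For $x\in P$ put $\Phi(x):=\{\alpha\in\Phi\mid\alpha(x)\in q\Z\}$, and let
$\Delta(x)$ be the simple system of $\Phi(x)\cap\Phi^{+}$. The $q$-alcoves
with $x$ in their closure correspond bijectively to the simple systems
$\Pi'$ of $\Phi(x)$: take the gradients of the walls vanishing at $x$. Putting
$y_{i}=a_{i}(x)$, we see that $fN(q)$ counts the pairs
$(x\bmod qQ,\ \Pi')$ such that $\Pi'\supseteq-\Delta_{X}$ and $\eps=0$ on
the rest of $\Pi'$.

Such a $\Pi'$ consists of negative roots, so $\Pi'=-\Delta(x)$. Hence $N(q)$
is the number of $x\in P/qP$ with
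\[
I\cap\Delta(x)=\Delta_{X}.
\]
Now $I\cap\Phi(x)$ is an ideal of $\Phi(x)\cap\Phi^{+}$. Its elements are
sums of elements of $I\cap\Delta(x)$, and the latter are exactly its
indecomposable elements. The same holds for $I\cap\Phi_{X}$ and
$\Delta_{X}$. So the displayed condition is equivalent to
$I\cap\Phi(x)=I\cap\Phi_{X}$. This says that, modulo $q$, the point $x$ lies
on precisely those hyperplanes of $\A_{I}$ which contain $X$. The finite
field method concludes the proof.
\qed

\section{Proof of the shift theorem}

\noindent
\textbf{proof of Theorem \ref{shift} (1).}
The integer $1-kh$ is prime to $n$, so its residue class modulo $n$ contains
infinitely many primes. By Proposition \ref{levelzero},
$N(t)=\chi(\A_{I}^{X},t)$ for all large $t$ in this class. Proposition
\ref{count} now gives $\chi(\B,p)=\chi(\A_{I}^{X},p-kh)$ for all large primes
$p\equiv1\pmod n$.
\qed

Part (2) is trivial for $d=0$, so let $d\geq1$. For $Z\in\A^{X}$, the
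parabolic subsystem $\Phi_{X}$ has corank one in $\Phi_{Z}$. Hence exactly one
irreducible component of $\Phi_{Z}$ is not contained in $\Phi_{X}$. Let
$\bfh(Z)$ be its Coxeter number. Let $\mathbf 1_{I}:\A^{X}\to\{0,1\}$ be the
indicator function of $\A_{I}^{X}$.

\begin{prop}
\label{ziegler}
The Ziegler restriction of $\cone\B$ is $(\A^{X},k\bfh+\mathbf 1_{I})$.
Moreover $\sum_{Z\in\A^{X}}\bfh(Z)=dh$.
\end{prop}

\pf
Fix $Z\in\A^{X}$ and let $\Phi'$ be the component defining $\bfh(Z)$. The
hyperplanes of $\B$ parallel to $Z$ come from the roots in
$\Phi_{Z}\setminus\Phi_{X}\subset\Phi'$. Pass to the quotient of $V$ by the
common kernel of $\Phi'$. The image of $X$ is a line
$X'\in L(\A_{I\cap\Phi'})$, and the image of $X[k]$ is $X'[k]$. Our
hyperplanes correspond to the points cut on $X'[k]$ by the ideal-Shi
arrangement of $(\Phi',I\cap\Phi')$. An arrangement of $m$ points on a line
has characteristic polynomial $t-m$. So Theorem \ref{shift} (1) for $\Phi'$
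shows that there are $k\bfh(Z)+\mathbf 1_{I}(Z)$ of them.

Comparing the coefficients of $t^{d-1}$ in Theorem \ref{shift} (1) for
$\Phi$, we get $|\B|=|\A_{I}^{X}|+dkh$. This gives the second assertion.
\qed

Let $S_{X}$ be the coordinate ring of $X$. The derivation $\zeta$ is tangent
to $X$, so it restricts to $\zeta_{X}\in\Der(S_{X})$. The next result extends
the shift isomorphism of \cite{Y02,AY1} from $V$ to $X$.

\begin{prop}
\label{iso}
The $S_{X}$-linear map $\Xi_{X}(\theta):=\nabla_{\theta}\zeta_{X}$ is an
isomorphism
\[
D(\A_{I}^{X})\longrightarrow D(\A^{X},k\bfh+\mathbf 1_{I})
\]
which raises degrees by $kh$.
\end{prop}

\pf
The $k$-Euler derivation restricts to an element of
$D_{0}(\cone((\Cat^{k})^{X[k]}))$ whose image under $\res$ is $\zeta_{X}$. By
Proposition \ref{ziegler} for the ideal $\Phi^{+}$, we may write
\[
\zeta_{X}(\alpha_{Z})=\alpha_{Z}^{k\bfh(Z)+1}g_{Z}\qquad
(Z\in\A^{X},\ g_{Z}\in S_{X}).
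\]
Hence, for all $\theta\in\Der(S_{X})$,
\begin{equation}
\label{leibniz}
\Xi_{X}(\theta)(\alpha_{Z})=\alpha_{Z}^{k\bfh(Z)}
\bigl((k\bfh(Z)+1)\,g_{Z}\,\theta(\alpha_{Z})+\alpha_{Z}\,\theta(g_{Z})\bigr).
\end{equation}
So $\Xi_{X}$ maps $\Der(S_{X})$ into $D(\A^{X},k\bfh)$. Its determinant is
the Jacobian $J$ of $\zeta_{X}$, viewed as a polynomial map $X\to X$.

We show that $J\neq0$. Put
$g:=\prod_{\alpha\in\Phi^{+}\setminus\Phi_{X}}\alpha^{2k}$ and take $x\in X$
with $g(x)\neq0$. For $v\in X$ we have $g\partial_{v}\in D(\A,2k)$.
Evaluating at $x$ and using Theorem \ref{zeta} (1), we find that the image of
the differential $d\zeta_{x}:V\to V$ contains $X$. This differential commutes
with the reflections in the roots of $\Phi_{X}$, so it preserves $X$ and its
orthogonal complement. Therefore it maps $X$ onto $X$, and $J(x)\neq0$.

Next, $\deg J=dkh=\sum_{Z}k\bfh(Z)$ by Proposition \ref{ziegler}. By Saito's
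criterion for multiarrangements \cite{Z},
$\Xi_{X}:\Der(S_{X})\to D(\A^{X},k\bfh)$ is bijective, and $J$ is a constant
multiple of $\prod_{Z}\alpha_{Z}^{k\bfh(Z)}$. If $\alpha_{Z}$ divided
$g_{Z}$, then $\alpha_{Z}^{k\bfh(Z)+1}$ would divide $J$ by \eqref{leibniz}.
So it does not. Now \eqref{leibniz} shows that $\alpha_{Z}^{k\bfh(Z)+1}$
divides $\Xi_{X}(\theta)(\alpha_{Z})$ if and only if $\alpha_{Z}$ divides
$\theta(\alpha_{Z})$.
\qed

\noindent
\textbf{proof of Theorem \ref{shift} (2).}
By Propositions \ref{ziegler} and \ref{iso}, the Ziegler restriction of
$\cone\B$ is free with exponents $(kh+b_{i})_{i}$ if and only if $\A_{I}^{X}$
is free with exponents $(b_{i})_{i}$. In that case part (1) and Terao's
factorization theorem \cite{OT} give $\chi(\B,t)=\prod_{i}(t-kh-b_{i})$. Both
implications now follow from Theorem \ref{criterion}.
\qed

\noindent
\textbf{proof of Theorem \ref{flag}.}
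By \cite{MRT} there are flats
$0=X_{0}\subset X_{1}\subset\dots\subset X_{\ell}=V$ of $\A$ such that
$\A^{X_{i}}$ is free with exponents $(e_{1},\dots,e_{i})$. Choose successively
a chamber $F_{i}$ of $\A^{X_{i}}$ having $F_{i-1}$ as a facet. After applying an
element of $W$, we may assume that $F_{\ell}$ is the dominant chamber. Then
\[
\Delta=\Delta_{X_{0}}\supset\Delta_{X_{1}}\supset\dots\supset
\Delta_{X_{\ell}}=\emptyset,
\]
so that $X_{0}[k]\subset X_{1}[k]\subset\dots\subset X_{\ell}[k]$. By Theorem
\ref{shift}, the restriction of $\C^{k}$ to the cone over $X_{i}[k]$ is free with
exponents $(1,kh+e_{1},\dots,kh+e_{i})$.
\qed

\begin{remark}
(1) Let $I=\Gamma\subseteq\Delta$ and
$X=\bigcap_{\alpha\in\Gamma}H_{\alpha,0}$. Then $\A_{I}^{X}$ is empty, and $\B$
is an analogue on $X$ of the Shi arrangement, with exponents
$(1,kh,\dots,kh)$. By Proposition \ref{iso}, the members $\varphi_{j}^{+}$
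$(\alpha_{j}\notin\Gamma)$ of the simple-root basis of \cite{AT1} restrict to a
basis of $D_{0}(\cone\B)$.

\noindent
(2) The multiplicity $\bfh$ is not new. The product
$\prod_{Z}\alpha_{Z}^{\bfh(Z)}$ is the determinant of the Saito metric on $X$
\cite{AFS}. To our recollection, Douvropoulos has also studied $\bfh$, and has
proposed the freeness of $k\bfh$ and $k\bfh+1$ and of corresponding
deformations of $\A^{X}$.
\end{remark}

For a general ideal we cannot move a flag by $W$, and the translates of nested
flats need not be nested. We therefore leave the following open.

\begin{problem}
Is $\cone\Shi^{k}_{I}$ flag-accurate for every ideal $I$?
\end{problem}

\section{Hereditary freeness}

In this section $I=\Phi^{+}$. The restrictions of $\C^{k}$ to flats inside
$z=0$ are restrictions of $\A$, so they are free \cite{OT93}. Call a flat $Y$ of
$\Cat^{k}$ {\bf good} if $\cone((\Cat^{k})^{Y})$ is free. We have to decide when
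all flats are good. Points and lines are always good. By Theorem \ref{shift}
and the symmetry under $W$ and $-1$, so is any flat for which
$\delta\equiv0$ and $\Pi$ is conjugate to a subset of $\Delta$. Put
\[
\psi_{Y}(t):=\chi((\Cat^{k})^{Y},t+kh).
\]

For a list $K=(m_{0},\dots,m_{d})$ of positive integers, let $L_{K}(q)$ be the
number of solutions of $\sum_{i}m_{i}y_{i}=q$ in positive integers. It is a
quasi-polynomial on the whole range $q\geq1$, and it vanishes for
$q<|K|:=\sum_{i}m_{i}$.

An {\bf embedding} is a map $\iota:\Pi\to\tilde\Delta$ induced by an element of
$W$. Let $K_{\iota}$ be the list of marks on $\tilde\Delta\setminus\iota(\Pi)$,
and put $s_{\iota}:=\sum_{\beta\in\Pi}n(\iota\beta)\delta_{\beta}$. Let
$f\gamma$ be the order of the pointwise stabilizer of $\Pi$ in $W$. This
stabilizer is generated by the reflections in the roots orthogonal to $\Pi$.
Then
\begin{equation}
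\label{psi}
\psi_{Y}(t)=\gamma\sum_{\iota}L_{K_{\iota}}(t+s_{\iota})
\quad\text{if $\gcd(t,n)=1$ and $t>-\min_{\iota}s_{\iota}$.}
\end{equation}
Indeed, the right side is $N(t)$, which on this range is a polynomial on each
class modulo $n$. The class of $t+kh$ contains infinitely many primes, so
Proposition \ref{count} applies. In particular, at least one embedding exists.

\begin{prop}
\label{negative}
The arrangement $\C^{k}$ is not hereditarily free for $B_{3}$ with $k\geq3$,
for $D_{4}$ and $F_{4}$ with $k\geq2$, and for $E_{6}$ with $k\geq1$.
\end{prop}

\pf
By the factorization theorem it suffices to find a flat $Y$ such that
$\psi_{Y}$ has a nonreal root. In each case below the listed values determine
the monic polynomial $\psi_{Y}$.

{\it Type $B_{3}$.} Let $\Pi$ be one long root, with $\delta=3$. The long
nodes have marks $1,1,2$, and \eqref{psi} reads
$\psi_{Y}(t)=2\,(2L_{122}(t+3)+L_{112}(t+6))$. The values at $t=-1,1$ are
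$4,12$. So $\psi_{Y}=t^{2}+4t+7$.

{\it Type $D_{4}$.} Let $\Pi$ be one root, with $\delta=2$. Then
$\psi_{Y}(t)=2\,(4L_{1112}(t+2)+L_{1111}(t+4))$. The values at $t=-1,1,3$ are
$0,8,48$. So $\psi_{Y}=(t+1)(t^{2}+3)$.

{\it Type $F_{4}$.} Let $\Pi$ be one short root, with $\delta=2$. The short
nodes have marks $4,2$, and
$\psi_{Y}(t)=48\,(L_{1223}(t+8)+L_{1234}(t+4))$. The values at $t=-1,1,5$ are
$0$, $48$, $48\cdot9$. So $\psi_{Y}=(t+1)(t^{2}+6t+17)$.

{\it Type $E_{6}$.} Let $\Pi$ have type $A_{2}$, with $\delta=(1,1)$. The
embeddings are the twelve oriented edges of the extended diagram. Six have
marks $\{1,2\}$ and six have marks $\{2,3\}$. Also $\gamma=36/3$. Thus
\[
\psi_{Y}(t)=72\,(L_{11223}(t+3)+L_{11122}(t+5)).
\]
The values at $t=-1,1,5,7$ are $0$, $0$, $72\cdot16$, $72\cdot52$. So
$\psi_{Y}=(t^{2}-1)(t^{2}+3t+8)$.
\qed

\begin{prop}
\label{classical}
All flats are good for $C_{\ell}$ with any $k$, for $B_{\ell}$ with $k\leq2$,
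and for $D_{\ell}$ with $k=1$.
\end{prop}

\pf
The roots are $\pm x_{i}\pm x_{j}$, together with $\pm x_{i}$ in type $B$ and
$\pm2x_{i}$ in type $C$. Let $Y$ be a flat of dimension $d\geq1$. We describe
the restriction to $Y$, compute its characteristic polynomial, and apply
Theorem \ref{division}.

\smallskip
{\it Step 1.} The arrangement is invariant under all sign changes. After such
changes, the coordinates that are not constant on $Y$ form $d$ {\em blocks}. In
a block, any two coordinates differ by a constant integer, and consecutive ones
differ by at most $k$.

An {\em end} $e$ is a block or its negative, and $\bar e$ denotes the opposite
end. Let $y_{e}$ be the smallest function in $e$, and let
$w_{e}=w_{\bar e}:=-y_{e}-y_{\bar e}$ be the width of the block. If the block is
not a singleton, let $k-\delta_{e}$ be the gap between the two smallest functions
in $e$. For a singleton put $\delta_{e}:=0$.

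Let $F\subset\frac12\Z$ consist of the values of the constant coordinates,
their negatives, and, in type $B$, the number $0$. In each of $F\cap\Z$ and
$F\setminus\Z$, consecutive elements differ by at most $k$. This is because the
equations of $Y$ join each element of $F$ to its negative by steps of size at
most $k$.

It follows that the hyperplanes of $(\Cat^{k})^{Y}$ involving only the block of
$e$ are the $\{y_{e}=j\}$ with
\[
j\in\Z\cap[-w_{e}-a_{\bar e},\,a_{e}]\quad\text{or}\quad
j\in(\tfrac12+\Z)\cap[-w_{e}-b_{\bar e},\,b_{e}].
\]
Here
\begin{align*}
a_{e}&=\begin{cases}
k+\max(F\cap\Z)&\text{if }F\cap\Z\neq\emptyset,\\
\lfloor k/2\rfloor&\text{otherwise, in type }C,\\
-\lambda_{e}&\text{otherwise, in type }D,
\end{cases}\\
b_{e}&=\begin{cases}
k+\max(F\setminus\Z)&\text{if }F\setminus\Z\neq\emptyset,\\
\lceil k/2\rceil-\frac12&\text{otherwise, in type }C,\\
\mu_{e}-\frac12&\text{otherwise, in types }B,D.
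\end{cases}
\end{align*}
In the last case for $a_{e}$, we put $\lambda_{e}=1$ for one chosen end of each
singleton and $\lambda_{e}=0$ for all other ends. In the last case for $b_{e}$,
we put $\mu_{e}=\lceil\delta_{e}/2\rceil$, which is $0$ or $1$ because $k\leq2$.
These two cases express the following fact: in a block that is not a singleton,
some sum of two distinct coordinates lies in $\Z\cap[-k,k]$ exactly when
$2y_{e}\in\Z$, $2y_{e}\leq\delta_{e}$ and $2y_{\bar e}\leq\delta_{\bar e}$.

In all other cases put $\lambda_{e}=0$, respectively $\mu_{e}=0$. Then
\[
a_{e}=a-\lambda_{e},\qquad b_{e}=b+\mu_{e},
\]
with $a\geq0$ and $b$ independent of $e$. No block has both an end with
$\lambda=1$ and an end with $\mu=1$. Let $w$ be the sum of the widths of the $d$
blocks, and put
\[
r:=\sum_{e}\lambda_{e},\qquad s:=\sum_{e}\mu_{e},\qquad
M:=2\,(a+b+1+w+(d-1)k).
\]

{\it Step 2.} Write $u:=t-M$ and $\chi_{Y}:=\chi((\Cat^{k})^{Y},t)$. We show that
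$\chi_{Y}=u+r-s$ for $d=1$, and that
\begin{equation}
\label{chiBCD}
\chi_{Y}=(u-s)(u-2d+2+r)\prod_{j=1}^{d-2}(u-2j)\qquad(d\geq2).
\end{equation}
Count the points of the complement modulo a large prime $p$. A block avoids its
own hyperplanes if and only if, for one of its ends $e$, the residue $y_{e}$ has a
representative with
\[
a_{e}+1\leq y_{e},\qquad y_{e}+w_{e}\leq p/2-b_{\bar e}-1.
\]
This end is then unique. The remaining hyperplanes are avoided if and only if the
$d$ intervals $[y_{e},y_{e}+w_{e}]\subset[0,p/2]$ have mutual distances greater
than $k$. Given this, only the lower bound for the first interval and the upper
bound for the last one matter.

There are $2^{d}d!$ ways to choose the ends and their order. If $e$ is the first
and $\bar e'$ the last, the number of positions is
$\binom{m+\lambda_{e}-\mu_{e'}}{d}$, where $m:=(p-M)/2$. This equals
\[
\binom md+\lambda_{e}\binom m{d-1}-\mu_{e'}\binom{m-1}{d-1}
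-\lambda_{e}\mu_{e'}\binom{m-1}{d-2}.
\]
The case $d=1$ follows at once. For $d\geq2$, the averages of $\lambda_{e}$,
$\mu_{e'}$ and $\lambda_{e}\mu_{e'}$ over all choices are $\frac r{2d}$,
$\frac s{2d}$ and $\frac{rs}{4d(d-1)}$. So the total is
\[
2^{d}\Bigl(m(m-d+1)+\frac r2\,m-\frac s2(m-d+1)-\frac{rs}4\Bigr)
\prod_{j=1}^{d-2}(m-j).
\]
The bracket equals $(m-\frac s2)(m-d+1+\frac r2)$, which proves \eqref{chiBCD}.

\smallskip
{\it Step 3.} Let $d\geq2$. By Theorem \ref{division} and induction on $d$, it
suffices to find $Y'\in(\Cat^{k})^{Y}$ such that $\chi_{Y'}$ divides $\chi_{Y}$.
Primes indicate the data of $Y'$.

{\it Case 1: $s>0$.} Choose $e$ with $\mu_{e}=1$ and let $Y'=\{y_{e}=\frac12\}$.
Then $b'=b+1+w_{e}+k$, so $(M',r',s')=(M+2,r,0)$. Hence
$\chi_{Y'}=\chi_{Y}/(u-s)$.

{\it Case 2: $s=0$ and $r<d$.} Choose $e$ with $\lambda_{e}=\lambda_{\bar e}=0$
and let $Y'=\{y_{e}=a\}$. Then $a'=a+w_{e}+k$, so $(M',r',s')=(M,0,0)$. Hence
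$\chi_{Y'}=\chi_{Y}/(u-2d+2+r)$.

{\it Case 3: $r=d$.} Here $k=1$ and all blocks are singletons. Join two of them by
$Y'=\{x_{i}-x_{j}=1\}$. Then $(M',r',s')=(M,d-2,0)$. Hence
$\chi_{Y'}=\chi_{Y}/(u-2d+4)$.
\qed

\begin{prop}
\label{F4}
All flats are good for $F_{4}$ with $k=1$.
\end{prop}

\pf
The extended diagram is
$\alpha_{0}-\alpha_{1}-\alpha_{2}\Rightarrow\alpha_{3}-\alpha_{4}$, with marks
$1,2,3,4,2$. Up to $W$ we may assume $\Pi\subset\tilde\Delta$. We encode $Y$ by a
word whose $i$-th letter $(0\leq i\leq4)$ is $\delta_{\alpha_{i}}$ if
$\alpha_{i}\in\Pi$ and $*$ otherwise. By \eqref{psi}, $\psi_{Y}$ vanishes at every
integer prime to $6$ in the open interval
\[
\bigl(-\min_{\iota}s_{\iota},\ \min_{\iota}(|K_{\iota}|-s_{\iota})\bigr).
\]
This remains true if $\iota$ runs over all injections $\Pi\to\tilde\Delta$
preserving lengths and angles. We call the interval so obtained the {\em window}
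of $Y$.

\smallskip
{\it Planes.} The group $W$ is transitive on ordered pairs of roots with given
lengths and angle. So a plane is determined up to $W$ by its labels and by the
type of $\Psi$. This type is $A_{2}$, $\tilde A_{2}$, $A_{1}\tilde A_{1}$,
$A_{1}A_{1}$ or $B_{2}$, where a tilde indicates short roots. For $A_{1}A_{1}$ the
two labels differ, since otherwise half the sum of the two roots would belong to
$\Psi$. In the other types, the planes with $\delta\equiv0$ are already known to be
good.

By Theorem \ref{division}, a plane $Y$ is good if it contains a line $Y'$ such that
$\psi_{Y}$ and $\psi_{Y'}$ have a common root. The following table covers all
remaining planes except those of type $B_{2}$.
\[
\begin{array}{c|cc|cc|c}
\Psi&Y&\text{window}&Y'&\text{window}&\text{common root}\\ \hline
A_{2}&\texttt{*10**}&(-1,4)&\texttt{*10*0}&(-1,2)&1\\
A_{2}&\texttt{*11**}&(-3,2)&\texttt{*11*0}&(-3,0)&-1\\
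\tilde A_{2}&\texttt{***01}&(-2,2)&\texttt{**001}&(-2,1)&-1\\
\tilde A_{2}&\texttt{***11}&(-6,0)&\texttt{**011}&(-6,-3)&-5\\
A_{1}\tilde A_{1}&\texttt{*1**0}&(-1,4)&\texttt{*10*0}&(-1,2)&1\\
A_{1}\tilde A_{1}&\texttt{**0*1}&(-2,2)&\texttt{**001}&(-2,1)&-1\\
A_{1}\tilde A_{1}&\texttt{1***1}&(-3,0)&\texttt{1*0*1}&(-3,1)&-1\\
A_{1}A_{1}&\texttt{1*0**}&(-1,5)&\texttt{1*0*0}&(-1,3)&1
\end{array}
\]
For each $Y'$ the indicated roots do form a simple system of its $\Psi$. In the
first six rows they lie in $\Delta$. In the last two rows they are conjugate to
$x_{1}+x_{2}$, $x_{1}-x_{2}$, $x_{3}$, and $x_{1},x_{2}$ are not integers on $Y'$.

For type $B_{2}$ we have $\Pi=\{\alpha_{2},\alpha_{3}\}$. Let $Y'$ be obtained by
adding $\alpha_{1}$ with label $0$. Each of $Y$, $Y'$ has only one embedding, with
the same $s_{\iota}=s$. With $m:=\lfloor(t+s-1)/2\rfloor$ we have
$L_{122}(t+s)=\binom m2$ and $L_{12}(t+s)=m$. So $\psi_{Y'}$ divides $\psi_{Y}$.
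Thus all planes are good.

\smallskip
{\it Hyperplanes.} Only the label $1$ needs attention. For a short root the window
is $(-2,4)$. Such a hyperplane contains a conjugate of the plane \texttt{**0*1},
whose window is $(-2,2)$. The polynomial of this plane is therefore $t^{2}-1$, and
it divides $\psi_{Y}$. For a long root,
\[
\psi_{Y}(t)=48\,(L_{2234}(t+1)+L_{1234}(t+2)+L_{1224}(t+3))
\]
has the values $0,0,48$ at $t=1,5,7$. So $\psi_{Y}=(t-1)(t-3)(t-5)$. The plane
$Y'=\texttt{*1**0}$ has $\psi_{Y'}(1)=0$ and
\[
\psi_{Y'}(5)=4\,(L_{223}(6)+L_{234}(6)+L_{123}(7)+L_{134}(7)+L_{124}(8))=8.
\]
So $\psi_{Y'}=(t-1)(t-3)$ divides $\psi_{Y}$. By Theorem \ref{division} all
hyperplanes are good. Finally $V$ is good by \cite{Y04}.
\qed

\noindent
\textbf{proof of Theorem \ref{hered}.}
Type $A$ is the theorem of \cite{NT}. In type $G_{2}$, every flat other than $V$ is
a point or a line. The other cases of (1)--(3) are Propositions \ref{classical} and
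\ref{F4}.

For the converse, let $X\in L(\A)$ with $\Phi_{X}$ irreducible. The localization of
$\C^{k}(\Phi)$ at the copy of $X$ inside $z=0$ is the product of $\C^{k}(\Phi_{X})$
with an empty arrangement. Localization preserves freeness
\cite[Theorem 4.37]{OT} and commutes with restriction. Hence $\C^{k}(\Phi_{X})$ is
hereditarily free whenever $\C^{k}(\Phi)$ is. Now $B_{\ell}$, $D_{\ell}$ and
$E_{\ell}$ have parabolic subsystems of the types $B_{3}$, $D_{4}$ and $E_{6}$
respectively. So Proposition \ref{negative} excludes every pair $(\Phi,k)$ not
listed in the theorem.
\qed

\end{document}
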